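# The half-order gap for convection–diffusion: exact rates and a question of Roos and Stynes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stabilized finite element methods of degree $k$ for convection-dominated problems have $L^2$ error $O(h^{k+1/2})$ for solutions in $H^{k+1}$. Roos and Stynes asked whether some method attains $O(h^{k+1})$ on general shape-regular meshes. We show that no method whose load is tested against polynomials of fixed degree does so, and neither does any translation-invariant scheme with a fixed stencil. For small diffusion, the best possible order with polynomial moments of degree $q\ge k$ is exactly $(k+1)\bigl(1-\frac1{q+k+2}\bigr)$, which equals $k+\frac12$ when $q=k$. We attain this order with a local method built on the interior penalty stabilization of nonconforming virtual elements. The method reaches the full order $k+1$ with $q\sim\log(1/h)/\log\log(1/h)$, and this growth is necessary, including the leading constant.

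## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope with boundary $\Gamma$. Consider
$$Lu:=-\varepsilon\Delta u+b\cdot\nabla u+cu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma, \tag{1}$$
where $0<\varepsilon\le1$, $b\in W^{1,\infty}(\Omega)^d$, $c\in L^\infty(\Omega)$ and $c-\frac12\operatorname{div}b\ge\sigma>0$.

Fix $k\ge1$ and put $s=k+1$ and $X=H^s(\Omega)\cap H^1_0(\Omega)$. Let $\mathcal T_h$ be a conforming shape-regular simplicial mesh with largest diameter $h$. We write $\mathbb P_q(\mathcal T_h)$ for the discontinuous piecewise polynomials of degree at most $q$, and $\Pi_q$ for the $L^2$ projection onto them. Set $V_h=\mathbb P_k(\mathcal T_h)\cap H^1_0(\Omega)$.

The $L^2$ norm is $\|\cdot\|$ and the $H^j$ norm is $\|\cdot\|_j$. The seminorm $|v|_j=\|\nabla^jv\|$ uses the Euclidean norm of the full derivative tensor. With elementwise derivatives, put
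$$\|v\|_\varepsilon^2=\|v\|^2+\varepsilon\|\nabla v\|^2,\qquad \|v\|_{j,h}^2=\sum_{K\in\mathcal T_h}\sum_{i=0}^jh_K^{2i}|v|_{i,K}^2 .$$

### 1.1 The question and previous results

The standard estimate on general meshes is
$$\|u-u_h\|_\varepsilon\le C(\varepsilon^{1/2}+h^{1/2})h^k\|u\|_{k+1}. \tag{2}$$
Estimates of this form are given for streamline diffusion (SUPG) [14], upwind discontinuous Galerkin (DG) [15], continuous interior penalty (CIP) [5, 6], and CIP-stabilized virtual elements [1, 17]. For small $\varepsilon$ they lose half an order in $L^2$. Roos and Stynes [20] asked whether some finite element method satisfies
$$\|u-u_h\|\le Ch^{k+1}|u|_{k+1} \tag{3}$$
on general shape-regular meshes, uniformly in $\varepsilon$. See also the surveys [12, 13].

To my knowledge, the best previous results are the following.

- The loss occurs for particular methods on particular meshes: see Peterson [18] for DG and Zhou [22] for SUPG.
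- For pure transport, order $k+1$ holds on special meshes adapted to the flow [7, 10], or for solutions smoother than $H^{k+1}$ [9, 19]. For $u\in H^{k+2}$ one can also apply (2) with degree $k+1$ and project onto $V_h$, so the regularity in (3) is essential to the question.
- Optimal Petrov–Galerkin test functions give the best $L^2$ approximation, but they solve global adjoint problems [8]. Uniformly stable local versions [3] measure a trace unknown in the graph norm and do not give (3).

The last item shows that the question needs a notion of method that excludes exact global solves. We treat two broad notions.

### 1.2 Results

A **method of load degree $q$** is any map $f\mapsto u_h$ that depends on $f$ only through $\Pi_qf$. It may be nonlinear and nonlocal, and its output need not be a finite element function. For constant coefficients and exact integration, the usual degree-$k$ Galerkin, SUPG, CIP, local projection, DG and virtual element methods on $\mathcal T_h$ all have load degree $k$.

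Define the best possible worst-case errors over all methods of load degree $q$:
$$E_q=\inf_{\text{methods}}\ \sup_{u\in X,\ \|u\|_s\le1}\|u-u_h\|,\qquad E^{\rm en}_q=\inf_{\text{methods}}\ \sup_{u\in X,\ \|u\|_s\le1}\|u-u_h\|_\varepsilon .$$
Throughout, $q\ge k$. Both of our bounds are governed by the increasing function
$$\Phi(\lambda)=\frac{\varepsilon+\lambda^2}{h}\Bigl(\frac\lambda h\Bigr)^{q+k},\qquad\lambda\ge h .$$

**Theorem 1 (upper bound).** There are $C,\lambda_0>0$, depending only on $\Omega,b,c,\sigma,k$ and the shape regularity, with the following property. If
$$h\le\lambda\le\lambda_0\quad\text{and}\quad\Phi(\lambda)\ge\frac{q^2}{2\,q!},$$
then method (5) below, which is linear, local and of load degree $q$, produces $u_h\in V_h$ with
$$\|u-u_h\|_\varepsilon\le C(\varepsilon^{1/2}+\lambda)\lambda^k|u|_{k+1}\qquad\text{for all }u\in X .$$

For the lower bound we use the **model case**: $b$ is a constant unit vector, $c=1$, the meshes are quasi-uniform, and $|b\cdot n_F|\ge\beta>0$ for the unit normal $n_F$ of every interior facet. An example is the standard uniform triangulation of a square, with $b$ parallel to no edge.

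**Theorem 2 (lower bound).** In the model case there are $C_0>1$ and $c_0>0$, independent of $q,h,\varepsilon,\lambda$, such that
$$\lambda\ge h\quad\text{and}\quad\Phi(\lambda)\le\frac1{C_0^q\,q!}$$
imply $E_q\ge c_0\lambda^{k+1}$ and $E_q^{\rm en}\ge c_0(\varepsilon^{1/2}+\lambda)\lambda^k$.

**Corollary 3 (exact rates).** The following statements hold in the model case as $h\to0$. Their upper bounds hold in the general setting of Theorem 1.

**(a)** Fix $q$, and let $\lambda_*$ be the least $\lambda\ge h$ with $\Phi(\lambda)\ge1$. Uniformly in $0<\varepsilon\le1$,
$$E_q^{\rm en}\asymp(\varepsilon^{1/2}+\lambda_*)\lambda_*^k .$$
For $q=k$ this is the rate in (2).

**(b)** Fix $q$. Uniformly in $0<\varepsilon\le h^2$,
$$E_q\asymp h^{(k+1)\left(1-\frac1{q+k+2}\right)} .$$

**(c)** Let $\ell(h)=\log(1/h)/\log\log(1/h)$. For a suitable $q=(1+o(1))\ell(h)$, method (5) satisfies
$$\|u-u_h\|_\varepsilon\le C(\varepsilon^{1/2}+h)h^k|u|_{k+1}\qquad(0<\varepsilon\le1),$$
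and hence (3) when $\varepsilon\le h^2$. Conversely, if $\varepsilon\le h^2$ and $E_{q(h)}=O(h^{k+1})$, then $q(h)\ge(1-o(1))\ell(h)$.

Thus no change of stabilization improves (2) while the load degree stays $k$, even on a uniform mesh. For $k=1$, the best orders with $q=1,2,3$ are $\frac32,\frac85,\frac53$.

The second notion of method allows arbitrary local test functions and quadrature, for example exponential fitting or residual-free bubbles. A **stencil scheme of type $(M,r)$** is a linear scheme that is translation invariant in the interior of a uniform grid, with $M$ unknowns per cell and stencil radius $r$. Section 5 gives the precise definition.

**Theorem 4 (fixed stencils).** Let $\Omega=(0,1)^2$ and $c=1$, and let $b$ be a unit vector of irrational slope. Put $\nu=(2Mr+1)^2-1$. For small $h$ and $\varepsilon\le h^2$, every stencil scheme of type $(M,r)$ satisfies
$$\sup_{u\in X,\ \|u\|_s\le1}\|u-u_h\|\ge c_1h^{(k+1)(1-1/\nu)},$$
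where $c_1>0$ depends only on $M,r,k,b$.

The answer to the question is therefore negative for both notions, and Corollary 3(c) gives the exact load degree needed to recover the half order. We do not determine $E_q$ for all $\varepsilon$: for $\varepsilon\gg h^2$ our sharp statements concern the energy norm.

### 1.3 Origin of the ideas

The construction starts from the key idea of Lovadina, Perugia and Trezzi [17], which extends [1] to nonconforming virtual elements. The unknowns are cell and facet moments. The interior penalty acts on a computable polynomial projection, a "dofi-dofi" term controls the remainder, and an Oswald estimate turns the jumps into a distance from a more regular function.

Here the moments have higher degree than the projection, and the penalty is scaled to be a discrete $H^{k+1}$ seminorm. We use it to regularize a residual minimization, in the spirit of [4], with a broken ultraweak residual as in [9]. Stability follows from a commutator estimate of Friedrichs type [11].

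Theorem 2 uses the indistinguishability principle of information-based complexity [21]. Theorem 4 is analogous to the loss of order of difference schemes for rough initial data [2].

## 2. The method and the proof of Theorem 1

In this section $h\le\lambda\le1$, and all constants are independent of $q,h,\varepsilon,\lambda$.

### 2.1 The method

Fix a unit normal $n_F$ on each facet $F$, pointing outward on $\Gamma$. Let $W_h$ be the space of families
$$w=\bigl((w_K)_K,(w_F)_F,(p_F)_F\bigr),\qquad w_K\in\mathbb P_q(K),\quad w_F,p_F\in\mathbb P_q(F),$$
with $w_F=0$ on $\Gamma$. The moments of $u\in X$ define
$$Iu=\bigl(\Pi^K_qu,\ \Pi_q^Fu,\ \Pi_q^F\partial_{n_F}u\bigr)\in W_h,$$
where $\Pi_q^K$ and $\Pi_q^F$ are the local $L^2$ projections. We write $I_K$ for the same map on one element.

Define $\pi w\in\mathbb P_k(\mathcal T_h)$ by $\pi_Kw=\Pi_k^Kw_K$. The stabilization is given by
$$S_K(w)^2=\|w_K-\pi_Kw\|_K^2+\sum_{F\subset\partial K}\Bigl(h_K\|w_F-\pi_Kw\|_F^2+h_K^3\|p_F-\partial_{n_F}\pi_Kw\|_F^2\Bigr),$$
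$$J(w)^2=\sum_Kh_K^{-2s}S_K(w)^2+\sum_{F\not\subset\Gamma}\sum_{j=0}^kh_F^{2j+1-2s}\bigl\|[\![\partial_{n_F}^j\pi w]\!]\bigr\|_F^2,$$
where $[\![\cdot]\!]$ denotes the jump.

Let $L^*z=-\varepsilon\Delta z-b\cdot\nabla z+(c-\operatorname{div}b)z$. For $z\in H^2(K)$ put
$$a_K(w,z)=(w_K,L^*z)_K+\sum_{F\subset\partial K}\Bigl((w_F,\,b\cdot n_K\,z+\varepsilon\partial_{n_K}z)_F-\varepsilon\,(n_F\cdot n_K)(p_F,z)_F\Bigr). \tag{4}$$
This is Green's formula for $(Lu,z)_K$, with $u$ and its traces replaced by the unknowns. Let $a=\sum_Ka_K$ and
$$R(w;f)=\sup_{0\ne z\in\mathbb P_q(\mathcal T_h)}\frac{a(w,z)-(f,z)}{\|z\|_{1,h}} .$$

Let $\mathcal O:\mathbb P_k(\mathcal T_h)\to V_h$ be the Oswald operator, which averages at interior Lagrange nodes and sets boundary values to zero. With $\mu=(\varepsilon+\lambda^2)^{1/2}\lambda^k$, the method is
$$w_h=\operatorname*{argmin}_{w\in W_h}\ \bigl(R(w;f)^2+\mu^2J(w)^2\bigr),\qquad u_h=\mathcal O\pi w_h. \tag{5}$$
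Since $R^2$ is a sum of element contributions, (5) is a symmetric linear system that couples only neighbouring elements. It has $O(q^d)$ unknowns per element.

### 2.2 Consistency

**Lemma 5.** If $u\in X$ and $f=Lu$, then $J(Iu)\le C|u|_s$ and $R(Iu;f)\le Ch^s|u|_s$.

*Proof.* We have $\pi Iu=\Pi_ku$. The three differences in $S_K(Iu)$ are $L^2$ projections of $u-\Pi_k^Ku$, of its trace, and of its normal derivative. Projections are contractions, and the derivatives of $u$ up to order $k$ have no jumps. The trace inequality and the Bramble–Hilbert lemma for degree $k$ give the first bound.

For $z\in\mathbb P_q(K)$, subtract $a_K(Iu,z)$ from Green's formula. All terms containing $\varepsilon$ vanish by orthogonality, as do those containing the mean $b_K$ of $b$ on $K$. What remains is
$$\bigl(u-\Pi_q^Ku,\ (c-\operatorname{div}b)z-(b-b_K)\cdot\nabla z\bigr)_K+\sum_{F\subset\partial K}\bigl(u-\Pi_q^Fu,\ (b-b_K)\cdot n_K\,z\bigr)_F .$$
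Since $q\ge k$, the two projection errors are at most $Ch_K^s|u|_{s,K}$ and $Ch_K^{s-1/2}|u|_{s,K}$. Also $|b-b_K|\le Ch_K$. The expression is therefore bounded by $Ch_K^s|u|_{s,K}(\|z\|_K+h_K\|\nabla z\|_K)$. ∎

### 2.3 The penalty as an $H^s$ seminorm

**Lemma 6.** Let $w\in W_h$ and $v=\mathcal O\pi w$. There is $\phi\in H^s(\Omega)$ such that
$$\sum_K\sum_{j=0}^sh_K^{2j-2s}\bigl(|v-\pi w|_{j,K}^2+|\phi-\pi w|_{j,K}^2\bigr)\le CJ(w)^2 .$$

*Proof.* The standard Oswald estimate [16] states that
$$\|v-\pi w\|_K^2\le C\sum_{F\cap\bar K\neq\emptyset}h_F\|[\![\pi w]\!]\|_F^2,$$
where the jump on a boundary facet means the trace. That trace is controlled by the terms $S_K$, because $w_F=0$ on $\Gamma$. Inverse estimates in $\mathbb P_k$ give the claim for $v$.

For $\phi$, choose smooth $\chi_K\ge0$ equal to $1$ on $K$, supported within distance $\theta h_K$ of $K$, with $|\nabla^j\chi_K|\le Ch_K^{-j}$ for $j\le s$. For a small fixed $\theta$, the support meets only elements touching $K$. Regard each $\pi_Kw$ as a polynomial on $\mathbb R^d$, and define on $\Omega$
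$$\psi_K=\frac{\chi_K}{\sum_{K'}\chi_{K'}},\qquad\phi=\sum_K\psi_K\,\pi_Kw .$$
On $K$ we have $\phi-\pi_Kw=\sum_{K'}\psi_{K'}(\pi_{K'}w-\pi_Kw)$.

If $K$ and $K'$ share a facet $F$, Taylor expansion in the direction $n_F$ and scaling give
$$\|\pi_{K'}w-\pi_Kw\|_K^2\le C\sum_{j\le k}h_F^{2j+1}\|[\![\partial_{n_F}^j\pi w]\!]\|_F^2 .$$
Any two touching elements are joined by a chain of facet neighbours of bounded length and comparable size. Norm equivalence in $\mathbb P_k$ and the Leibniz rule finish the proof. ∎

Fix $w\in W_h$, with $v$ and $\phi$ as in Lemma 6. Let $e\in L^2(\Omega)$ equal $w_K$ on each $K$, and let $p\in L^2(\Gamma)$ equal $p_F$ on each boundary facet. Put
$$\Theta=\lambda^kJ(w).$$
Since $h_K\le\lambda$ and $k\ge1$, Lemma 6, the definition of $J$ and the trace inequality give
$$\begin{aligned}
\|e-v\|+\|\pi w-v\|+\|\phi-v\|&\le C\lambda\Theta,\\
\|\nabla(\phi-v)\|+\lambda^k|\phi|_s+\lambda^{1/2}\|p-\partial_n\phi\|_\Gamma&\le C\Theta .
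\end{aligned}\tag{6}$$

Extend $e$ and $v$ by zero, so that $v\in H^1(\mathbb R^d)$. Fix a real, even Schwartz function $\varrho$ whose Fourier transform is supported in the unit ball and satisfies $0\le\hat\varrho\le1$ and $\hat\varrho(0)=\int\varrho=1$. Let $G$ be convolution with $\varrho_\lambda=\lambda^{-d}\varrho(\cdot/\lambda)$. This operator is used only in the analysis. Volume norms of functions involving $G$ are taken over $\mathbb R^d$.

**Lemma 7.** For every $\eta>0$ there are $C_\eta,\lambda_\eta>0$ such that, for $h\le\lambda\le\lambda_\eta$,
$$\lambda\|\nabla v\|\le\eta\|v\|+C_\eta\lambda\Theta, \tag{7}$$
$$\lambda^{1/2}\|p\|_\Gamma+\|\nabla(v-Gv)\|\le\eta\|\nabla v\|+C_\eta\Theta. \tag{8}$$

*Proof.* Let $t=A\lambda\le1$, with $A\ge1$ to be chosen. The Sobolev interpolation inequalities on $\Omega$ give
$$t|\phi|_1\le C(\|\phi\|+t^s|\phi|_s),\qquad t|\phi|_2\le CY,\quad\text{where }Y=|\phi|_1+t^k|\phi|_s .$$
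Dividing the first by $A$ and using (6) proves (7) for large $A$.

The second, together with the multiplicative trace inequality, gives
$$\|\nabla\phi\|_\Gamma^2+|\phi|_1|\phi|_2\le Ct^{-1}Y^2 .$$
Let $g$ be a component of $\nabla\phi$, extended by zero. The function $g|g|$ has total variation on $\mathbb R^d$ at most $2\|g\|_\Omega\|\nabla g\|_\Omega+\|g\|_\Gamma^2\le Ct^{-1}Y^2$.

For real numbers, $|x_1-x_2|^2\le2\bigl|x_1|x_1|-x_2|x_2|\bigr|$. Hence
$$\|g(\cdot-y)-g\|^2_{\mathbb R^d}\le C|y|\,t^{-1}Y^2 .$$
Taking square roots and integrating against $|\varrho_\lambda(y)|$ yields $\|g-Gg\|\le CA^{-1/2}Y$. We also have $\lambda^{1/2}\|\nabla\phi\|_\Gamma\le CA^{-1/2}Y$ and $Y\le\|\nabla v\|+CA^k\Theta$. Now (6) gives (8) for large $A$. ∎

### 2.4 Stability

**Proposition 8.** Under the hypotheses of Theorem 1, every $w\in W_h$ satisfies
$$\|\mathcal O\pi w\|_\varepsilon\le C\bigl(R(w;0)+\mu J(w)\bigr).$$

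*Proof.* Put $z=Ge$ and $D=\lambda(\|\nabla v\|+\Theta)$. Writing $z=Gv+G(e-v)$ and using (6), we get
$$\|e-v\|+\|\pi w-v\|+\|z-v\|+\lambda\|\nabla z\|\le CD. \tag{9}$$
Since $z$ is smooth, the interior facet terms in (4) cancel. Thus
$$a(w,z)=(e,L^*z)-\varepsilon(p,z)_\Gamma .$$

*Step 1: convection and reaction.* Extend $b$ to a bounded Lipschitz field on $\mathbb R^d$. Since $\nabla\varrho_\lambda$ is odd,
$$-(e,b\cdot\nabla Ge)=\iint m(x,y)e(x)e(y)\,dx\,dy,$$
where
$$m(x,y)=-\tfrac12\bigl(b(x)-b(y)\bigr)\cdot\nabla\varrho_\lambda(x-y).$$
The kernel $m$ is symmetric, and $|m(x,y)|\le C|x-y|\,|\nabla\varrho_\lambda(x-y)|$. By Young's inequality it defines a bilinear form bounded on $L^2$, uniformly in $\lambda$. Replacing $e$ by $v$ therefore changes the integral by at most $CD(\|v\|+D)$.

Since $\int m(x,y)\,dy=\frac12G(\operatorname{div}b)(x)$, we have
$$\iint m\,v(x)v(y)=\tfrac12\int\operatorname{div}b\;G(v^2)-\tfrac12\iint m\,\bigl(v(x)-v(y)\bigr)^2 .$$
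The last integral is at most $C\lambda^2\|\nabla v\|^2$ in modulus. Moreover $\|G(v^2)-v^2\|_{L^1}\le C\lambda\|v\|\|\nabla v\|$.

By (9), the term $((c-\operatorname{div}b)e,z)$ differs from $((c-\operatorname{div}b)v,v)$ by at most $CD(\|v\|+D)$. Adding these contributions gives
$$\bigl(e,-b\cdot\nabla z+(c-\operatorname{div}b)z\bigr)\ge\sigma\|v\|^2-CD(\|v\|+D). \tag{10}$$

*Step 2: diffusion.* Plancherel's theorem and $\hat\varrho\ge\hat\varrho^2$ give $(e,-\Delta z)\ge\|\nabla z\|^2$. By (8) with $\eta=\frac12$, and since $\|\nabla G(e-v)\|\le C\Theta$,
$$\|\nabla v\|^2\le8\|\nabla z\|^2+C\Theta^2 .$$
As $v=0$ on $\Gamma$, the trace inequality and (9) give
$$\|z\|_\Gamma=\|z-v\|_\Gamma\le C\lambda^{1/2}(\|\nabla v\|+\Theta).$$
Bound $\|p\|_\Gamma$ by (8) with a small fixed $\eta$. We obtain
$$\varepsilon(e,-\Delta z)-\varepsilon(p,z)_\Gamma\ge\tfrac{\varepsilon}{16}\|\nabla v\|^2-C\varepsilon\Theta^2. \tag{11}$$

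*Step 3: a polynomial test function.* Let $T_Kz$ be the Taylor polynomial of $z$ of degree $q$ at $y$, averaged over $y\in K$. For $j\le q$ and $x\in K$, Taylor's formula gives
$$|\nabla^j(z-T_Kz)(x)|\le\frac{h_K^{q+1-j}}{(q-j)!}\,\frac1{|K|}\int_K\int_0^1|\nabla^{q+1}z(y+t(x-y))|\,dt\,dy .$$
Square, apply Jensen's inequality and integrate in $x$. Change variables in $x$ when $t\ge\frac12$ and in $y$ when $t<\frac12$. Since $K$ is convex, this gives
$$h_K^j|z-T_Kz|_{j,K}\le2^{d/2}\frac{q^2}{q!}h_K^{q+1}|z|_{q+1,K}\qquad(j=0,1,2).$$
The case $q=1$, $j=2$ holds trivially.

Define $z_h=T_Kz+\Pi_k^K(z-T_Kz)$ on each $K$, and set $\zeta=z-z_h$. Then $z_h\in\mathbb P_q(\mathcal T_h)$ and $\zeta\perp\mathbb P_k(\mathcal T_h)$. The Fourier support of $z$ gives $|z|_{q+1}\le\lambda^{-q}\|\nabla z\|$. With inverse estimates in $\mathbb P_k$, it follows that
$$\|\zeta\|_{2,h}\le C\delta h\|\nabla z\|\le CD,\qquad\delta:=\frac{q^2}{q!}\Bigl(\frac h\lambda\Bigr)^q\le2. \tag{12}$$

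By Green's formula,
$$a_K(w,\zeta)=(L\pi_Kw,\zeta)_K+a_K(w-I_K\pi_Kw,\zeta).$$
By orthogonality, the first term equals $((b-b_K)\cdot\nabla\pi_Kw+c\,\pi_Kw,\zeta)_K$, which is at most $C\|\pi_Kw\|_K\|\zeta\|_K$ in modulus. By the trace inequality, the second is at most
$$C(h_K^{-1}+\varepsilon h_K^{-2})\,S_K(w)\sum_{j\le2}h_K^j|\zeta|_{j,K}$$
in modulus. Summing over $K$, and using $s\ge2$ and (12), we find
$$|a(w,\zeta)|\le CD(\|v\|+D)+C\delta(h+\varepsilon)(h/\lambda)^k\,\Theta\|\nabla z\|. \tag{13}$$
The hypothesis on $\Phi$ says exactly that $\delta h(h/\lambda)^k\le2(\varepsilon+\lambda^2)$. So the last term is at most $CD^2+C\varepsilon\Theta(\|\nabla v\|+\Theta)$.

*Step 4: conclusion.* Combining (10), (11) and (13),
$$a(w,z_h)\ge\sigma\|v\|^2+\tfrac\varepsilon{32}\|\nabla v\|^2-CD(\|v\|+D)-C\varepsilon\Theta^2 .$$
By (7), $D\le\eta\|v\|+C_\eta\lambda\Theta$. Choose a small fixed $\eta$, and take $\lambda_0$ small enough for all our uses of Lemma 7. Since $(\varepsilon+\lambda^2)\Theta^2=\mu^2J(w)^2$, we obtain
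$$\|v\|_\varepsilon^2\le C\,R(w;0)\|z_h\|_{1,h}+C\mu^2J(w)^2 .$$
Finally, (9) and (12) give $\|z_h\|_{1,h}\le\|v\|+CD\le C(\|v\|+\mu J(w))$. The proposition follows. ∎

### 2.5 Proof of Theorem 1

If $R(w;0)=J(w)=0$, then Proposition 8 and Lemma 6 give $\pi w=0$, and hence $w=0$. So (5) has a unique solution.

By minimality, Lemma 5 and $h^s\le\mu$,
$$R(w_h;f)^2+\mu^2J(w_h)^2\le R(Iu;f)^2+\mu^2J(Iu)^2\le C\mu^2|u|_s^2 .$$
The triangle inequality and Proposition 8 then give $\|\mathcal O\pi(w_h-Iu)\|_\varepsilon\le C\mu|u|_s$.

Polynomial approximation and Lemmas 5 and 6 give
$$\|u-\mathcal O\pi Iu\|_\varepsilon\le\|u-\Pi_ku\|_\varepsilon+\|\pi Iu-\mathcal O\pi Iu\|_\varepsilon\le C(\varepsilon^{1/2}+h)h^k|u|_s .$$
Adding the two bounds proves the theorem. ∎

## 3. Proof of Theorem 2

We construct $u\in X$ with
$$\Pi_qLu=0,\qquad\|u\|\ge c_2,\qquad\lambda\|\nabla u\|\ge c_2,\qquad\|u\|_s\le C\lambda^{-s}. \tag{14}$$
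A method of load degree $q$ returns the same output for the two solutions $\pm u/\|u\|_s$. In any norm, one of its two errors is at least the norm of $u/\|u\|_s$. So (14) proves the theorem.

Constants in this section do not depend on $q,h,\varepsilon,\lambda$ or $C_0$. The hypothesis gives $\varepsilon+\lambda^2\le C_0^{-q}h$, and hence
$$\varepsilon/h\le C_0^{-q},\qquad h\le\lambda\le C_0^{-q}. \tag{15}$$

We use a standard bound on polynomials. Let $B$ be the unit ball, and let $B'\subset B$ be a ball whose radius is bounded below. For $y\in\mathbb P_q$, every unit vector $\tau$ and every $j\ge0$,
$$\sup_B|\partial_\tau^jy|\le C^qj!\,\|y\|_{B'},\qquad\|y\|_{H^s(B)}\le C^q\|y\|_{B'}. \tag{16}$$
To see this, expand $y$ in tensor Legendre polynomials on a cube inside $B'$. These grow at most geometrically in the degree on bounded subsets of $\mathbb C^d$. Cauchy's estimates then give (16).

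### 3.1 The adjoint residual controls all jumps

For $z\in\mathbb P_q(\mathcal T_h)$ define
$$N(z)=\sup_{0\ne w\in H_0^s(\Omega)}\frac{(Lw,z)}{\|w\|_{s,h}} .$$
Let $F$ be an interior facet between $K$ and $K'$, with $n_F$ pointing out of $K$. Let $y_F\in\mathbb P_q$ be the difference of the polynomials $z|_K$ and $z|_{K'}$.

Choose $r\asymp h$, $r\le h$, so that the balls $B_F$ of radius $r$ about the facet barycentres are disjoint and $B_F\subset\overline{K\cup K'}$.

**Lemma 9.** If $C_0$ is large enough, then $\bigl(\sum_F\|y_F\|_{B_F}^2\bigr)^{1/2}\le C^qhN(z)$.

*Proof.* Let $N_F$ be the supremum defining $N$, restricted to $w\in C_c^\infty(B_F)$. Since the balls are disjoint, $\sum_FN_F^2\le N(z)^2$.

Rescale $B_F$ to $B$. Then $rL$ becomes $\hat L=-(\varepsilon/r)\Delta+b\cdot\nabla+r$. The facet divides $B$ into half-balls $B_\pm$, labelled so that $b$ points into $B_+$. Let $z_\pm$ be the corresponding polynomials, and put
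$$y=z_+-z_-,\qquad\hat N=\sup_{0\neq w\in C_c^\infty(B)}\frac{\int_Bz\,\hat Lw}{\|w\|_s} .$$
By scaling, it suffices to prove $\|y\|_B\le C^q\hat N$.

Choose smooth cutoffs $\chi_\pm\ge0$ supported in the balls of radius $\beta/4$ about $\pm b/2$, and equal to $1$ on the concentric balls of half that radius. By transversality, their supports lie in $B_\pm$.

Testing with $w=\chi_-\hat L^*z_-$ and using (16) gives $\|\hat L^*z_-\|_B\le C^q\hat N$. Since $z=z_-+y\mathbf 1_{B_+}$ on $B$, it follows that
$$\Bigl|\int_{B_+}y\,\hat Lw\Bigr|\le C^q\hat N\|w\|_s\qquad\text{for all }w\in C_c^\infty(B). \tag{17}$$

Now put $g=\chi_+y$ and
$$w(x)=-\int_0^1g(x+tb)\,dt .$$
Then $w\in C_c^\infty(B)$ and $\|w\|_s\le C^q\|y\|_B$. Also $b\cdot\nabla w=g-g(\cdot+b)$, which equals $g$ on $B_+$. By (16) and (17),
$$C^{-q}\|y\|_B^2\le\int\chi_+y^2\le C^q\hat N\|y\|_B+C^q(\varepsilon/r+r)\|y\|_B^2 .$$
By (15), the last term is absorbed when $C_0$ is large. ∎

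### 3.2 A crosswind wave with small moments

Fix a unit vector $\tau\perp b$. Fix a real nonzero $\chi\in C_c^\infty(\Omega)$ of Gevrey class 2, so that $|\nabla^j\chi|\le C^{j+1}(j!)^2$. For $0\le j\le q+1$ put
$$v_j=(\lambda\partial_\tau)^j\bigl(\chi\cos(\tau\cdot x/\lambda)\bigr)=\operatorname{Re}\bigl(i^je^{i\tau\cdot x/\lambda}\chi_j\bigr),\qquad\chi_j=(1-i\lambda\partial_\tau)^j\chi .$$
The binomial theorem gives
$$\|\chi_j-\chi\|_{C^s}\le Cq^{2s}\bigl((1+Cq^2\lambda)^{q+1}-1\bigr).$$
By (15), this tends to zero as $C_0\to\infty$, uniformly in $q$ and $j$.

For large $C_0$, the function $v=v_{q+1}$ therefore satisfies
$$\|v\|\ge2c_2,\qquad\lambda\|\nabla v\|\ge2c_2,\qquad\|v\|_s\le C\lambda^{-s}, \tag{18}$$
with $c_2=\|\chi\|/4$. Since $b\cdot\tau=0$, we also have
$$\|Lv_j\|_{L^\infty}\le C(1+\varepsilon/\lambda^2).$$

The coefficients are constant, so $Lv_{j+1}=\lambda\partial_\tau Lv_j$. For $z\in\mathbb P_q(\mathcal T_h)$, integrate by parts $q+1$ times on every element. No volume term remains, and
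$$(Lv,z)=\sum_{j=0}^q(-1)^j\lambda^{j+1}\sum_{F\not\subset\Gamma}\int_F(\tau\cdot n_F)\,Lv_{q-j}\;\partial_\tau^jy_F .$$

By (16), $|\partial_\tau^jy_F|\le C^qj!\,h^{-j-d/2}\|y_F\|_{B_F}$ on $F$. There are $O(h^{-d})$ facets, each of measure $O(h^{d-1})$. The Cauchy–Schwarz inequality and Lemma 9 give
$$|(Lv,z)|\le C^qq!\Bigl(1+\frac\varepsilon{\lambda^2}\Bigr)\Bigl(\frac\lambda h\Bigr)^{q+1}hN(z)=C^qq!\,\Phi(\lambda)\Bigl(\frac h\lambda\Bigr)^sN(z).$$
With $\eta=(C/C_0)^q$, the hypothesis of the theorem yields
$$|(Lv,z)|\le\eta\,(h/\lambda)^sN(z). \tag{19}$$

### 3.3 Removing the moments

Give $H_0^s(\Omega)$ the Hilbert norm $\|\cdot\|_{s,h}$. Let $Tz$ be the Riesz representative of $w\mapsto(Lw,z)$, so that $\|Tz\|_{s,h}=N(z)$.

By (19), the map $Tz\mapsto(Lv,z)$ is a well-defined functional on the range of $T$, of norm at most $\eta(h/\lambda)^s$. Its Riesz representative $w\in H_0^s(\Omega)$ satisfies
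$$(Lw,z)=(Lv,z)\quad\text{for all }z\in\mathbb P_q(\mathcal T_h),\qquad\|w\|_{s,h}\le\eta(h/\lambda)^s .$$
Quasi-uniformity and $h\le\lambda\le1$ give $\|w\|+\lambda\|\nabla w\|+\lambda^s\|w\|_s\le C\eta$. For large $C_0$, (18) shows that $u=v-w$ satisfies (14). ∎

## 4. Proof of Corollary 3

**(a) and (b).** We have $\lambda_*\le h^{1-1/(q+k+2)}\to0$ and $q^2\le2\,q!$. So Theorem 1 applies with $\lambda=\lambda_*$.

For the lower bounds, let $A=C_0^qq!$. If $\lambda_*\ge Ah$, then $\Phi(\lambda_*)=1$ and $\Phi(\lambda_*/A)\le1/A$. Theorem 2 applies with $\lambda=\lambda_*/A$.

If $\lambda_*<Ah$, take a fixed nonzero $\psi\in C_c^\infty(B)$ and rescale $\partial_1^{q+1}\psi$ to a ball of radius $\asymp h$ inside one element. The resulting function $u$ is orthogonal to $\mathbb P_q$. Since $L^*$ preserves $\mathbb P_q$, we have $\Pi_qLu=0$. Scaling gives $\|u\|\gtrsim h^{k+1}\|u\|_s$ and $\|\nabla u\|\gtrsim h^k\|u\|_s$.

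In both cases,
$$E_q\gtrsim\lambda_*^{k+1},\qquad E_q^{\rm en}\gtrsim(\varepsilon^{1/2}+\lambda_*)\lambda_*^k .$$
This proves (a). If $\varepsilon\le h^2$, then $\varepsilon\le\lambda_*^2$ and $\lambda_*\asymp h^{1-1/(q+k+2)}$, which proves (b).

**(c).** Take $\lambda=h$, and let $q\ge k$ be the least integer with $q!/q^2\ge1/(2h)$. Since $\Phi(h)\ge h$, Theorem 1 applies. Stirling's formula gives $q=(1+o(1))\ell(h)$.

Conversely, suppose $\varepsilon\le h^2$ and $E_q\le C_*h^{k+1}$. Fix $A\ge1$ with $c_0A^{k+1}>C_*$. The hypothesis of Theorem 2 must fail at $\lambda=Ah$, so
$$2A^{q+k+2}h\ge\Phi(Ah)>\frac1{C_0^qq!} .$$
Hence $q\log q+O(q)\ge\log(1/h)$, and so $q\ge(1-o(1))\ell(h)$. ∎

## 5. Stencil schemes and the proof of Theorem 4

For $i=1,\dots,4$, let $Q_i$ be the open square of side $i/5$ concentric with $\Omega=(0,1)^2$. Let $M,r\ge1$ be integers.

A **stencil scheme of type $(M,r)$** is a uniquely solvable linear system whose unknowns include vectors $U_j\in\mathbb R^M$ for $j\in\mathbb Z^2$ with $hj\in Q_4$. We require two properties.

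1. For $hj\in Q_3$, the system contains the equations $\sum_{|l|_\infty\le r}A_lU_{j+l}=F_j(f)$. The $M\times M$ matrices $A_l$ do not depend on $j$ or $f$. No other equation involves a $U_j$ with $hj\in Q_2$.
2. If $f=0$ on $Q_4$, then these $F_j(f)$ vanish and $u_h(x)=\sum_j\Psi(x-hj)\cdot U_j$ on $Q_2$. Here $\Psi\in L^2(\mathbb R^2)^M$ is supported in $|x|_\infty\le rh$.

The matrices, the load functionals and $\Psi$ may depend arbitrarily on $h$ and $\varepsilon$. The boundary treatment is unrestricted.

*Proof of Theorem 4.* Let $E$ be the supremum in the theorem, which we may assume finite. Constants may depend on $M,r,k,b$.

*Step 1: a scalar difference equation.* Let $A(S)=\sum_lA_lS^l$, where $S^l$ is the lattice shift. Write
$$\det A(S)=\sum_{|l|_\infty\le Mr}\alpha_lS^l .$$
This Laurent polynomial is nonzero. Otherwise $A(S)$ would have a nonzero null vector built from its minors, with entries of degree at most $Mr$ in each variable. Applying that vector to a lattice delta near the centre of $\Omega$ would give, for small $h$, a nonzero solution of the homogeneous system.

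Normalize so that $\sum_l|\alpha_l|=1$. If $f=0$ on $Q_4$, multiplying the equations by the adjugate of $A(S)$ gives $\sum_l\alpha_lU_{j+l}=0$ for $hj\in Q_2$. Hence
$$\sum_l\alpha_lu_h(x+hl)=0\qquad\text{for a.e. }x\in Q_1. \tag{20}$$

*Step 2: accuracy forces a small symbol.* Let $\tau\perp b$ be a unit vector, and let $0\le t\le1/h$. Let $\gamma\in(0,2]$ solve $\varepsilon\gamma^2+\gamma=1+\varepsilon t^2$, and put $\xi=it\tau-\gamma b$. Then $Le^{\xi\cdot x}=0$.

Take $u=\chi e^{\xi\cdot x}$, where $\chi\in C_c^\infty(\Omega)$ is fixed and equals $1$ on $Q_4$. Apply the scheme to the real and imaginary parts. The resulting $u_h$ satisfies (20). On $Q_2$ write
$$u_h=e^{\xi\cdot x}(1+\omega),\qquad\text{so that}\qquad\|\omega\|_{Q_2}\le CE(1+t)^s .$$

Fix $\psi\in C_c^\infty(Q_1)$ with $\int\psi=1$. Testing (20) against $\psi e^{-\xi\cdot x}$ gives
$$\sum_l\alpha_le^{h\xi\cdot l}(1+m_l)=0,\qquad m_l=\int\psi(x-hl)\,\omega(x)\,dx .$$
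If $E(1+t)^s\le c_3$ for a small fixed $c_3>0$, then $|m_0|\le\frac12$ and $|m_l-m_0|\le Ch$. Also $|e^{h\xi\cdot l}-e^{iht\,\tau\cdot l}|\le Ch$. With $P(\theta)=\sum_l\alpha_le^{i\theta\,\tau\cdot l}$, we conclude that
$$E(1+t)^s\le c_3\quad\Longrightarrow\quad|P(ht)|\le C_1h. \tag{21}$$

*Step 3: the symbol cannot stay small.* The $\nu+1$ numbers $\tau\cdot l$ are distinct, because the slope is irrational. Choose $l_0$ with $|\alpha_{l_0}|\ge1/(\nu+1)$, and write
$$\prod_{l\ne l_0}(Z-e^{i\theta\,\tau\cdot l})=\sum_{j=0}^\nu\kappa_jZ^j .$$
Then $\sum_j|\kappa_j|\le2^\nu$, and
$$\sum_{j=0}^\nu\kappa_jP(j\theta)=\alpha_{l_0}\prod_{l\ne l_0}\bigl(e^{i\theta\,\tau\cdot l_0}-e^{i\theta\,\tau\cdot l}\bigr).$$
So $\max_{0\le j\le\nu}|P(j\theta)|\ge c_4\theta^\nu$ for small $\theta>0$.

Take $\theta=(2C_1h/c_4)^{1/\nu}$. For small $h$, the conclusion of (21) then fails at some $t\le\nu\theta/h\le1/h$. Therefore
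$$E>c_3(1+\nu\theta/h)^{-s}\ge c_1h^{s(1-1/\nu)} .\qquad∎$$
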